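\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Cat}{\mathcal C}
\newcommand*{\Gr}{\mathcal G}
\newcommand*{\X}{\mathcal X}
\newcommand*{\Mod}{\mathcal M}
\newcommand*{\Qu}{\mathsf p}
\newcommand*{\uu}{\mathfrak u}
\newcommand*{\vv}{\mathfrak v}
\newcommand*{\N}{\mathbb N}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
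\newcommand*{\congto}{\xrightarrow\sim}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[A short proof of the existence of groupoid models]
{A short proof of the existence of groupoid models for diagrams of
groupoid correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'etale groupoid; groupoid correspondence; groupoid model;
  terminal object; ultrafilter}
\subjclass[2020]{18B40; 22A22; 54C10}

\begin{abstract}
  Ko and Meyer showed that every diagram of \'etale groupoid
  correspondences has a groupoid model, which is locally compact for
  a proper, locally compact diagram.  We give a short, elementary
  proof.  We build the universal action from sets of words and find
  that it is universal even among actions on sets without topology.
  For an action on a set of ultrafilters, this universal property
  supplies the limits that are needed for local compactness.
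\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Group actions, higher-rank graphs and self-similar groups all give
rise to \'etale groupoids, and through them to
\(\mathrm C^*\)-algebras.  A common framework for these constructions
is developed in \cite{AKM, Meyer}.  Its input is a diagram~\(F\) of
\'etale groupoids and groupoid correspondences.  Its output is the
groupoid model of~\(F\), an \'etale groupoid with the same actions on
spaces as~\(F\).  The object space of this groupoid is the universal
\(F\)-action~\(\Omega\), the terminal object among all \(F\)-actions.

Ko and Meyer \cite[Theorems 3.2 and~6.3]{KM} proved the two facts on
which this framework rests.  The universal action and the groupoid
model always exist.  And if~\(F\) is proper and locally compact,
then~\(\Omega\) is Hausdorff and proper over the disjoint
union~\(\Gr^0\) of the object spaces in the diagram, so that the
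groupoid model is locally compact.  We reprove both facts in full
generality in Theorems \ref{the:existence} and~\ref{the:main}.

In~\cite{KM}, existence comes from cocompleteness of the category of
actions and a solution set condition.  Local compactness takes most
of the work.  A relative Stone--\v Cech compactification is
constructed by Gelfand duality and shown to be compatible with proper
changes of the base and with restriction to open subsets.  Actions are
then extended to it, and~\(\Omega\) is identified with its own
compactification.

Our proof needs none of these tools.  We encode a point by the set of
those words in the elements of the diagram and their inverses that
can be applied to it.  The set~\(\Omega\) of all such codes is the
universal action.  Since a code does not involve any topology,
\(\Omega\) even receives a unique equivariant map from each action
of~\(F\) on a \emph{set}.  This stronger universal property does the
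rest.  For a proper, locally compact diagram, \(F\) acts on the set
of those ultrafilters on~\(\Omega\) whose image in~\(\Gr^0\)
converges.  So such an ultrafilter has a code, and it converges to
its code.  This says that \(\Omega\to\Gr^0\) is proper.  The argument
never uses local compactness of~\(\Gr^0\), and the proof
that~\(\Omega\) is Hausdorff does not use properness either.

Several ingredients have precedents.  Ara, Exel and
Katsura~\cite{AEK} describe the universal \((m,n)\)-dynamical system
through subsets of a free group, and our codes are modelled on these.
The topology generated by domains of words occurs in the proof of
\cite[Theorem~3.2]{KM}, together with a map to a power set that
serves to bound cardinalities.  The idea to extend the action to a
larger object and map back by universality is also from~\cite{KM};
our point is that the larger object needs no topology.  In the theory
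of coalgebras, it is common to view a terminal object as a set of
behaviours and to define operations on it by terminality (see
\cite{Rutten, TuriPlotkin}).  For diagrams of Ore shape, the universal
action is a projective limit (see \cite{Albandik} and
\cite[Section~8]{Meyer}).  For general shapes, we know of no earlier
proof other than the one in~\cite{KM}.

Section~\ref{sec:preparation} contains the definitions and Meyer's
passage from a universal action to a groupoid model, with proofs.
Section~\ref{sec:existence} constructs the universal action.
Section~\ref{sec:ultrafilters} lets the diagram act on ultrafilters.
Section~\ref{sec:proper} proves local compactness and ends with two
examples.  The only results that our proofs import are textbook facts
of general topology.

\section{Preparations}
\label{sec:preparation}

All groupoids are \'etale.  A groupoid is \emph{locally compact} if
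its object space is locally compact and Hausdorff.  A \emph{groupoid
correspondence} \(\X\colon\mathcal H\leftarrow\Gr\) is a space with a
left \(\mathcal H\)-action and a commuting right \(\Gr\)-action, with
anchor maps \(r\) and~\(s\), such that~\(s\) is a local homeomorphism
and the map
\[
  \X\times_{s,r}\Gr\to\X\times\X,\qquad
  (\gamma,\eta)\mapsto(\gamma\cdot\eta,\gamma),
\]
is a homeomorphism onto its image.  In particular, the right action
is free.  The orbit map \(\Qu\colon\X\to\X/\Gr\) is a local
homeomorphism: it is open because~\(\Gr\) is \'etale, and locally
injective because~\(\eta\) depends continuously on
\((\gamma\cdot\eta,\gamma)\) and the units are open in~\(\Gr\).  We
call a subset of~\(\X\) \emph{thin} if \(s\) and~\(\Qu\) are
injective on it.  A \emph{slice} is a thin open subset.  Singletons
are thin, and the slices are a basis for the topology.

Let~\(\Cat\) be a small category.  A \emph{diagram}~\(F\) of
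shape~\(\Cat\) consists of groupoids~\(\Gr_x\) for \(x\in\Cat^0\),
correspondences \(\X_g\colon\Gr_{x'}\leftarrow\Gr_x\) for the arrows
\(g\colon x'\leftarrow x\), with \(\X_{1_x}=\Gr_x\), and unital,
associative isomorphisms \(\X_g\circ\X_h\congto\X_{gh}\) (see
\cite[Proposition~3.1]{Meyer}).  We fix~\(F\) and from now on write
\[
  \Gr^0\defeq\bigsqcup_x\Gr_x^0,\qquad
  \X\defeq\bigsqcup_g\X_g,\qquad
  Q_g\defeq\X_g/\Gr_x .
\]
We only use the isomorphisms through the continuous product
\(\gamma\cdot\delta\in\X_{gh}\) that they define for
\(\gamma\in\X_g\), \(\delta\in\X_h\) with \(s(\gamma)=r(\delta)\).
It has range \(r(\gamma)\) and source \(s(\delta)\), and it is the
given groupoid action if \(g\) or~\(h\) is an identity.  The diagram
is \emph{proper} if the maps \(r_*\colon Q_g\to\Gr_{x'}^0\) induced
by~\(r\) are proper.  It is \emph{locally compact} if~\(\Gr^0\) is
locally compact and Hausdorff and all~\(Q_g\) are Hausdorff.

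\begin{definition}
  \label{def:action}
  An \emph{\(F\)-set} is a set~\(Y\) with an anchor map
  \(r\colon Y\to\Gr^0\) and products \(\gamma\cdot y\in Y\) for
  \(\gamma\in\X\), \(y\in Y\) with \(s(\gamma)=r(y)\), subject to
  the following axioms, where \(Y_x\defeq r^{-1}(\Gr_x^0)\):
  \begin{enumerate}[label=\textup{(A\arabic*)}]
  \item\label{A1} \(r(\gamma\cdot y)=r(\gamma)\) and
    \(\gamma\cdot(\delta\cdot y)=(\gamma\cdot\delta)\cdot y\)
    whenever defined;
  \item\label{A2} for \(g\colon x'\leftarrow x\), each
    \(z\in Y_{x'}\) is of the form \(\gamma\cdot y\) with
    \(\gamma\in\X_g\), and the orbit
    \(\pi_g(z)\defeq\Qu(\gamma)\in Q_g\) is determined by~\(z\);
  \item\label{A3} \(\gamma\cdot y=\gamma\cdot y'\) implies \(y=y'\).
  \end{enumerate}
  A map of \(F\)-sets is \emph{equivariant} if it preserves anchor
  maps and products.  An \emph{\(F\)-action} is an \(F\)-set with a
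  topology for which~\(r\) is continuous and the product maps
  \(\alpha_g\colon\X_g\times_{s,r}Y_x\to Y_{x'}\) are continuous and
  open.
\end{definition}

These are the \(F\)-actions of \cite[Definition~4.5]{Meyer}
and~\cite{KM}.  There, \ref{A3} and the uniqueness in~\ref{A2} are
replaced by one condition: if \(\gamma\cdot y=\gamma'\cdot y'\) with
\(\gamma,\gamma'\in\X_g\), then \(\gamma'=\gamma\cdot\eta\) and
\(y=\eta\cdot y'\) for some \(\eta\in\Gr_x\).  To deduce this,
take~\(\eta\) from~\ref{A2} and cancel~\(\gamma\).  Conversely, the
condition gives \(\Qu(\gamma)=\Qu(\gamma')\), and it gives~\ref{A3}
because the right action is free and units act trivially.  The latter
follows from~\ref{A1} and the surjectivity of~\(\alpha_{1_x}\).

\begin{definition}[\cite{Meyer}]
  An \(F\)-action is \emph{universal} if it receives a unique
  continuous equivariant map from each \(F\)-action.  A
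  \emph{groupoid model} of~\(F\) is a groupoid~\(\Mod\) with
  bijections between \(\Mod\)-actions and \(F\)-actions on each
  space, which are natural in the sense that both kinds of actions
  have the same continuous equivariant maps.
\end{definition}

The object space of a groupoid is terminal among its actions.  So the
object space of any groupoid model is a universal \(F\)-action, and
this is unique up to isomorphism.

Let~\(Y\) be an \(F\)-set.  An element \(\gamma\in\X_g\) maps
\(r^{-1}(s(\gamma))\) bijectively onto \(\pi_g^{-1}(\Qu(\gamma))\).
Injectivity is~\ref{A3}, and surjectivity holds because
\((\gamma\cdot\eta)\cdot y=\gamma\cdot(\eta\cdot y)\).  As~\(\gamma\)
runs through a thin subset \(U\subseteq\X_g\), these bijections have
disjoint domains and disjoint images.  Their union is a bijection
\begin{equation}
  \label{eq:theta}
  \vartheta_Y(U)\colon r^{-1}(s(U))\congto\pi_g^{-1}(\Qu(U))
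  \qquad\text{with}\qquad
  \pi_g\circ\vartheta_Y(U)=U_*\circ r.
\end{equation}
Here \(U_*\colon s(U)\to\Qu(U)\) maps \(s(\gamma)\) to
\(\Qu(\gamma)\) for \(\gamma\in U\).  If~\(U\) is a slice,
then~\(U_*\) is a \emph{partial homeomorphism}, that is, a
homeomorphism between open subsets.

A \emph{word} is a finite, possibly empty, string of formal letters
\(U\) and~\(U^{-1}\) for thin subsets~\(U\).  It is an \emph{open
word} if all these subsets are slices, and a \emph{point word} if all
of them are singletons; we write~\(\gamma\) for~\(\{\gamma\}\).  A
word~\(w\) acts on~\(Y\) by the partial bijection~\(w_Y\) obtained by
composing the maps \(\vartheta_Y(U)^{\pm1}\), from right to left and
on the largest possible domain.

\begin{lemma}
  \label{lem:equivariant}
  Let \(\varphi\colon Y\to Y'\) be an equivariant map of \(F\)-sets
  and~\(w\) a word.  Then \(\dom w_Y=\varphi^{-1}(\dom w_{Y'})\) and
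  \(\varphi\circ w_Y=w_{Y'}\circ\varphi\).
\end{lemma}

\begin{proof}
  The map~\(\varphi\) preserves \(r\) and all~\(\pi_g\).
  By~\eqref{eq:theta}, the domain and the image of
  \(\vartheta_Y(U)\) are therefore the preimages of those of
  \(\vartheta_{Y'}(U)\).  Since~\(\varphi\) intertwines these two
  bijections, it intertwines their inverses.  Now use induction on
  the length of~\(w\).
\end{proof}

\begin{lemma}
  \label{lem:topology}
  A topology on an \(F\)-set~\(Y\) makes it an \(F\)-action if and
  only if \(\vartheta_Y(U)\) is a partial homeomorphism for each
  slice~\(U\).
\end{lemma}

\begin{proof}
  Both conditions make~\(r\) continuous, since an open subset
  \(V\subseteq\Gr_x^0\) is a slice with
  \(\dom\vartheta_Y(V)=r^{-1}(V)\).  The open subsets
  \(U\times_{s,r}Y_x\) for slices \(U\subseteq\X_g\) cover the
  domain of~\(\alpha_g\).  Each projects homeomorphically onto
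  \(r^{-1}(s(U))\), and this identifies the restriction
  of~\(\alpha_g\) with \(\vartheta_Y(U)\).  Being continuous and open
  is a local property.
\end{proof}

\begin{lemma}
  \label{lem:local}
  \begin{enumerate}
  \item\label{L1} For slices \(U,U'\subseteq\X_g\) and any
    \(F\)-set~\(Y\), the maps \(\vartheta_Y(U)\) and
    \(\vartheta_Y(U')\) agree on \(r^{-1}(s(U\cap U'))\).
  \item\label{L2} If \(s(\gamma)=r(\delta)\), there are slices
    \(U\ni\gamma\), \(V\ni\delta\), \(W\ni\gamma\cdot\delta\) such
    that \(\vartheta_Y(W)\) extends
    \(\vartheta_Y(U)\circ\vartheta_Y(V)\) for all \(F\)-sets~\(Y\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  In~\ref{L1}, both maps extend \(\vartheta_Y(U\cap U')\).
  In~\ref{L2}, choose any~\(W\), use continuity of the product to
  arrange \(U\cdot V\subseteq W\), and apply~\ref{A1}.
\end{proof}

The next result is due to Meyer and is quoted in~\cite{KM}.  We
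include a version of his construction by germs to keep this article
self-contained.

\begin{proposition}[{\cite[Proposition~5.12]{Meyer}}]
  \label{pro:model}
  A universal \(F\)-action~\(\Omega\) is the object space of a
  groupoid model of~\(F\).
\end{proposition}

\begin{proof}
  For an \(F\)-action~\(Y\), let \(\varphi_Y\colon Y\to\Omega\) be
  the unique continuous equivariant map.  Consider pairs
  \((w,\omega)\) of an open word~\(w\) and
  \(\omega\in\dom w_\Omega\).  Identify \((w,\omega)\) and
  \((w',\omega)\) if~\(\omega\) has an open neighbourhood~\(N\) such
  that \(w_Y\) and~\(w'_Y\) are defined and equal on
  \(\varphi_Y^{-1}(N)\) for all \(F\)-actions~\(Y\).  By Lemmas
  \ref{lem:equivariant} and~\ref{lem:topology}, the classes form a
  groupoid~\(\Mod\), where \([w,\omega]\) is an arrow from~\(\omega\)
  to \(w_\Omega(\omega)\) and
  \([v,w_\Omega(\omega)]\cdot[w,\omega]=[vw,\omega]\).  The sets
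  \(\{[w,\omega]:\omega\in N\}\) for open
  \(N\subseteq\dom w_\Omega\) are a basis for a topology.  They are
  stable under products and inverses, and source and range map them
  homeomorphically onto \(N\) and \(w_\Omega(N)\).  So~\(\Mod\) is an
  \'etale groupoid with object space~\(\Omega\).  For
  \(s(\gamma)=r(\omega)\), put \([\gamma,\omega]\defeq[U,\omega]\)
  with a slice \(U\ni\gamma\).  By Lemma~\ref{lem:local}, this is
  independent of~\(U\), and
  \([\gamma,\delta\cdot\omega]\cdot[\delta,\omega]
  =[\gamma\cdot\delta,\omega]\).  These arrows generate~\(\Mod\).

  An \(F\)-action on~\(Y\) gives an \(\Mod\)-action with anchor
  map~\(\varphi_Y\) by \([w,\varphi_Y(y)]\cdot y\defeq w_Y(y)\).  It
  is continuous because each~\(w_Y\) is.  Conversely, given an
  \(\Mod\)-action with anchor map \(\varphi\colon Y\to\Omega\), put
  \(r(y)\defeq r(\varphi(y))\) and
  \(\gamma\cdot y\defeq[\gamma,\varphi(y)]\cdot y\).  Then \ref{A1}
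  holds.  Since~\(\gamma\) maps \(\varphi^{-1}(\omega)\) bijectively
  onto \(\varphi^{-1}(\gamma\cdot\omega)\), the axioms \ref{A2}
  and~\ref{A3} lift from~\(\Omega\) to~\(Y\).  For a slice~\(U\), the
  map \(\vartheta_Y(U)\) is the action of the slice of~\(\Mod\)
  formed by all \([U,\omega]\), hence a partial homeomorphism.  So we
  get an \(F\)-action, and \(\varphi=\varphi_Y\) by uniqueness.  The
  two constructions are inverse to each other because the
  \([\gamma,\omega]\) generate~\(\Mod\).  A continuous
  \(F\)-equivariant map \(f\colon Y\to Y'\) satisfies
  \(\varphi_{Y'}\circ f=\varphi_Y\) and commutes with words, so it is
  \(\Mod\)-equivariant.  The converse is immediate from the formulas
  for \(r(y)\) and \(\gamma\cdot y\).
\end{proof}

\section{Existence of a groupoid model}
\label{sec:existence}

We first construct a terminal \(F\)-set and then give it a topology.
Let~\(P\) be the set of point words.  The \emph{code} of a
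point~\(y\) in an \(F\)-set~\(Y\) is
\[
  c_Y(y)\defeq\{w\in P : y\in\dom w_Y\}.
\]
Let~\(\Omega\) be the set of those subsets of~\(P\) that are the code
of some point in some \(F\)-set.

\begin{proposition}
  \label{pro:terminal}
  There is an \(F\)-set structure on~\(\Omega\) such that, for each
  \(F\)-set~\(Y\), the map~\(c_Y\) is the unique equivariant map
  \(Y\to\Omega\).  In particular, \(c_\Omega\) is the identity.
\end{proposition}

\begin{proof}
  Let \(\omega=c_Y(y)\).  The only unit in \(\Gr^0\subseteq\X\) that
  belongs to~\(\omega\) as a one-letter word is~\(r(y)\).  So
  \(r(\omega)\defeq r(y)\) is well defined.  For \(\gamma\in\X_g\)
  with \(s(\gamma)=r(\omega)\), put
  \[
    \gamma\cdot\omega\defeq\{w\in P : w\gamma\in\omega\}
    =c_Y(\gamma\cdot y)\in\Omega.
  \]
  Then all~\(c_Y\) preserve anchor maps and products.  Their images
  cover~\(\Omega\), which therefore inherits \ref{A1} and the
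  existence part of~\ref{A2}.  For \(\delta\in\X_g\) and \(w\in P\),
  \eqref{eq:theta} gives
  \[
    \delta^{-1}\in\gamma\cdot\omega\iff\Qu(\delta)=\Qu(\gamma),
    \qquad
    w\gamma^{-1}\in\gamma\cdot\omega\iff w\in\omega.
  \]
  The first equivalence proves the uniqueness part of~\ref{A2}, and
  the second proves~\ref{A3}.  So~\(\Omega\) is an \(F\)-set and
  each~\(c_Y\) is equivariant.

  Any equivariant map \(\varphi\colon Y\to\Omega\) satisfies
  \(c_\Omega\circ\varphi=c_Y\) by Lemma~\ref{lem:equivariant}.
  Taking \(\varphi=c_Y\) for all~\(Y\) shows that~\(c_\Omega\) is the
  identity.  Then the same equation gives \(\varphi=c_Y\) in general.
\end{proof}

We give~\(\Omega\) the topology generated by the sets
\(\dom w_\Omega\) for open words~\(w\).

\begin{theorem}
  \label{the:existence}
  For every diagram~\(F\) of groupoid correspondences, \(\Omega\) is
  a universal \(F\)-action, and~\(F\) has a groupoid model with
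  object space~\(\Omega\).
\end{theorem}

\begin{proof}
  If \(v,w\) are open words, then~\(v_\Omega\) has open domain, and
  the preimage of \(\dom w_\Omega\) under~\(v_\Omega\) is the open set
  \(\dom(wv)_\Omega\).  For \(v=U^{\pm1}\), this says that
  \(\vartheta_\Omega(U)\) is a partial homeomorphism.  So~\(\Omega\)
  is an \(F\)-action by Lemma~\ref{lem:topology}.  If~\(Y\) is any
  \(F\)-action, then \(c_Y^{-1}(\dom w_\Omega)=\dom w_Y\) is open by
  Lemmas \ref{lem:equivariant} and~\ref{lem:topology}.  Thus the
  unique equivariant map \(c_Y\colon Y\to\Omega\) is continuous.
  Proposition~\ref{pro:model} gives the groupoid model.
\end{proof}

\section{Extending actions to ultrafilters}
\label{sec:ultrafilters}

We use proper maps through the following standard criterion.

\begin{proposition}[{\cite[I.10.2, Theorem~1 and
    Proposition~6]{Bourbaki}}]
  \label{pro:proper}
  A continuous map \(f\colon Y\to B\) is proper if and only if,
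  whenever~\(\uu\) is an ultrafilter on~\(Y\) and \(f(\uu)\) converges
  to \(b\in B\), then~\(\uu\) converges to a point in \(f^{-1}(b)\).
  Preimages of compact subsets under proper maps are compact.
\end{proposition}

Ultrafilters may also be pushed forward along a partial map~\(f\).
We say that \(f(\uu)\) is defined if \(\dom f\in\uu\), and then
\(f(\uu)\defeq\{A:f^{-1}(A)\in\uu\}\).  This ultrafilter is unchanged
if~\(f\) is restricted to a member of~\(\uu\).  We have
\((f'\circ f)(\uu)=f'(f(\uu))\), where one side is defined if and
only if the other is.  In particular, a partial bijection and its
inverse induce mutually inverse partial bijections on ultrafilters.

Assume that~\(\Gr^0\) is Hausdorff.  For an \(F\)-set~\(Y\),
let~\(\widehat Y\) be the set of all ultrafilters~\(\uu\) on~\(Y\)
for which \(r(\uu)\) converges in~\(\Gr^0\), and let \(\hat r(\uu)\)
be the limit.  We put no topology on~\(\widehat Y\).

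\begin{proposition}
  \label{pro:ultrafilters}
  Let~\(F\) be proper and let \(\Gr^0\) and all~\(Q_g\) be Hausdorff.
  Then~\(\widehat Y\) carries an \(F\)-set structure with anchor
  map~\(\hat r\) such that, for all open words~\(w\),
  \begin{equation}
    \label{eq:domains}
    \uu\in\dom w_{\widehat Y}\quad\Longrightarrow\quad\dom w_Y\in\uu.
  \end{equation}
\end{proposition}

\begin{proof}
  Let \(g\colon x'\leftarrow x\) and \(\gamma\in\X_g\), and choose a
  slice \(U\ni\gamma\).  Ultrafilters with \(r(\uu)\to s(\gamma)\)
  contain the domain \(r^{-1}(s(U))\) of \(\vartheta_Y(U)\), and
  those with \(\pi_g(\vv)\to\Qu(\gamma)\) contain its image
  \(\pi_g^{-1}(\Qu(U))\).  Now
  \(\pi_g\circ\vartheta_Y(U)=U_*\circ r\), and~\(U_*\) is a partial
  homeomorphism that maps \(s(\gamma)\) to \(\Qu(\gamma)\).  Hence
  \(\gamma\cdot\uu\defeq\vartheta_Y(U)(\uu)\) defines a bijection
  \begin{equation}
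    \label{eq:bijection}
    \{\uu : r(\uu)\to s(\gamma)\}\congto
    \{\vv : Y_{x'}\in\vv,\ \pi_g(\vv)\to\Qu(\gamma)\}.
  \end{equation}
  It does not depend on~\(U\) by Lemma~\ref{lem:local}\ref{L1}.

  We check the axioms.  Since \(r=r_*\circ\pi_g\) on~\(Y_{x'}\), the
  ultrafilter \(r(\gamma\cdot\uu)\) converges to
  \(r_*(\Qu(\gamma))=r(\gamma)\).  So \(\gamma\cdot\uu\in\widehat Y\)
  and \(\hat r(\gamma\cdot\uu)=r(\gamma)\).  With slices as in
  Lemma~\ref{lem:local}\ref{L2}, we get
  \[
    \gamma\cdot(\delta\cdot\uu)
    =(\vartheta_Y(U)\circ\vartheta_Y(V))(\uu)
    =\vartheta_Y(W)(\uu)=(\gamma\cdot\delta)\cdot\uu.
  \]
  This proves~\ref{A1}.  For~\ref{A2}, let \(\vv\in\widehat Y\) with
  \(\hat r(\vv)\in\Gr_{x'}^0\).  Then \(Y_{x'}\in\vv\), and
  \(r_*(\pi_g(\vv))\) converges in~\(\Gr_{x'}^0\).  As~\(r_*\) is
  proper and~\(Q_g\) is Hausdorff, \(\pi_g(\vv)\) has exactly one
  limit.  By~\eqref{eq:bijection}, \(\vv\) is of the form
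  \(\gamma\cdot\uu\) for a given \(\gamma\in\X_g\) if and only if
  \(\Qu(\gamma)\) is this limit.  So~\ref{A2} holds.  And~\ref{A3} is
  the injectivity of~\eqref{eq:bijection}.

  By construction, \(\vartheta_{\widehat Y}(U)\) for a slice~\(U\) is
  a restriction of the partial bijection
  \(\uu\mapsto\vartheta_Y(U)(\uu)\).  Passing to inverses and
  composites, \(w_{\widehat Y}\) is a restriction of
  \(\uu\mapsto w_Y(\uu)\) for each open word~\(w\).  This
  gives~\eqref{eq:domains}.
\end{proof}

\section{Local compactness for proper diagrams}
\label{sec:proper}

We now return to the universal action~\(\Omega\).  The Hausdorff
property can be read off from the codes.

\begin{lemma}
  \label{lem:Hausdorff}
  If \(\Gr^0\) and all~\(Q_g\) are Hausdorff, then so is~\(\Omega\).
\end{lemma}

\begin{proof}
  The maps~\(\pi_g\) on~\(\Omega\) have open domains.  They are
  continuous because \(\pi_g\circ\alpha_g\) is continuous
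  and~\(\alpha_g\) is an open surjection.

  Let \(\omega\ne\omega'\).  Since~\(c_\Omega\) is the identity, some
  point word is defined at exactly one of these points.  Take a
  shortest one.  It is not empty, so it is~\(aw\) for a letter~\(a\).
  By minimality, both \(z\defeq w_\Omega(\omega)\) and
  \(z'\defeq w_\Omega(\omega')\) are defined, and exactly one of them
  lies in \(\dom a_\Omega\).  This domain is a fibre of~\(r\) or of
  some~\(\pi_g\).  So either \(r(z)\ne r(z')\), or \(\pi_g(z)\) and
  \(\pi_g(z')\) are both defined and different.  In both cases, \(z\)
  and~\(z'\) have disjoint open neighbourhoods.  Enlarge each
  singleton in~\(w\) to a slice.  The resulting open word acts by a
  partial homeomorphism that extends~\(w_\Omega\).  The preimages of
  the two neighbourhoods under it separate \(\omega\)
  and~\(\omega'\).
\end{proof}

\begin{theorem}
  \label{the:main}
  Let~\(F\) be a proper diagram of groupoid correspondences for which
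  \(\Gr^0\) and all~\(Q_g\) are Hausdorff.  Then the universal
  \(F\)-action~\(\Omega\) is Hausdorff and
  \(r\colon\Omega\to\Gr^0\) is proper.  In particular, if~\(F\) is
  proper and locally compact, then~\(\Omega\) is Hausdorff, locally
  compact and proper over~\(\Gr^0\), and the groupoid model of~\(F\)
  is locally compact.
\end{theorem}

\begin{proof}
  The space~\(\Omega\) is Hausdorff by Lemma~\ref{lem:Hausdorff}.
  Propositions \ref{pro:ultrafilters} and~\ref{pro:terminal} give an
  equivariant map \(c\colon\widehat\Omega\to\Omega\).  Let~\(\uu\) be
  an ultrafilter on~\(\Omega\) with \(r(\uu)\to b\).  Then
  \(\uu\in\widehat\Omega\) and \(r(c(\uu))=b\).  If~\(w\) is an open
  word, then Lemma~\ref{lem:equivariant} and~\eqref{eq:domains} show
  \[
    c(\uu)\in\dom w_\Omega
    \quad\Longrightarrow\quad\uu\in\dom w_{\widehat\Omega}
    \quad\Longrightarrow\quad\dom w_\Omega\in\uu.
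  \]
  The sets \(\dom w_\Omega\) generate the topology, so~\(\uu\)
  converges to~\(c(\uu)\).  Thus~\(r\) is proper by
  Proposition~\ref{pro:proper}.

  If~\(\Gr^0\) is locally compact, then the preimage of a compact
  neighbourhood of \(r(\omega)\) is a compact neighbourhood
  of~\(\omega\).  So the object space~\(\Omega\) of the groupoid model
  is locally compact and Hausdorff.
\end{proof}

\begin{corollary}[{\cite[Corollary~6.4]{KM}}]
  \label{cor:compact}
  If~\(F\) is proper and locally compact, \(\Cat^0\) is finite and
  all~\(\Gr_x^0\) are compact, then~\(\Omega\) is compact and
  Hausdorff.
\end{corollary}

\begin{proof}
  The space~\(\Gr^0\) is compact, and \(\Omega=r^{-1}(\Gr^0)\).
\end{proof}

We illustrate the construction with the two examples discussed
in~\cite{KM}.

\begin{example}
  Let~\(\Cat\) have two objects and two parallel arrows between them.
  Take trivial groupoids, and take sets with \(m\) and~\(n\) elements
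  as correspondences.  The actions of this diagram are the
  \((m,n)\)-dynamical systems (see \cite[Section~4.4]{Meyer}).  The
  nonempty slices are the singletons, and all words have clopen
  domains.  So~\(\Omega\) carries the subspace topology from
  \(\{0,1\}^P\).  It is compact and Hausdorff by
  Corollary~\ref{cor:compact}.  Hence it is isomorphic to the space of
  subsets of a free group that is shown in \cite[Theorem~3.8]{AEK} to
  be universal among compact Hausdorff systems.
\end{example}

\begin{example}
  Let \(\Cat=(\N,+)\), take the trivial groupoid, and let
  \(\X_n=A^n\) for a discrete set~\(A\).  An \(F\)-set is a set~\(Y\)
  with a bijection \(A\times Y\to Y\).  Iterating its inverse gives
  the unique equivariant map \(Y\to A^\N\).  The nonempty domains of
  words on~\(A^\N\) are the cylinder sets, so~\(\Omega\) is~\(A^\N\)
  with the product topology.  For infinite~\(A\), the diagram is not
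  proper and~\(\Omega\) is not locally compact.  What fails in our
  proof is~\ref{A2} for~\(\widehat\Omega\): if \(\pi_1(\vv)\) is a
  free ultrafilter on~\(A\), then~\(\vv\) is not of the form
  \(\gamma\cdot\uu\) with \(\gamma\in A\).
\end{example}

\end{document}
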